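\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bN}{\mathbf N}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bR}{\mathbf R}
\newcommand{\bGam}{\boldsymbol\Gamma}
\newcommand{\bLam}{\boldsymbol\Lambda}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\conj}{\mathrm{conj}}
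\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\CBA}{\mathrm{CBA}}
\newcommand{\ev}{\mathrm{ev}}

\title{A Cartan--Hadamard theorem at bounded scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed $n$-manifold with $\Ric\ge-(n-1)$ and diameter at most $D$ is aspherical as soon as one of its points has no conjugate point within distance $L(n,D)$. For $n\ne4$ its universal cover is then diffeomorphic to $\R^n$. This removes both sectional curvature bounds from the theorem of Fukaya and Yamaguchi on almost nonpositively curved manifolds, which was conjectured by Gromov. No lower volume bound is assumed.

We also prove that almost nonpositive curvature and bounded diameter imply asphericity when the lower curvature bound is replaced by an upper bound for the volume of tangent balls, and for $\RCD+\CBA$ spaces.

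The proofs rest on a globalization theorem for the local groups formed by short geodesic loops.
\end{abstract}

\maketitle

\section{Introduction}

The conjugate radius $\conj(p)$ at a point $p$ of a complete Riemannian manifold $M$ is the largest $L\le\infty$ such that $\exp_p$ is nonsingular on $B_L(0)\subset T_pM$. A connected space is aspherical if its homotopy groups $\pi_j$ vanish for all $j\ge2$. The Cartan--Hadamard theorem needs a hypothesis at only one point: if $\conj(p)=\infty$, then $\exp_p$ is a covering map and $M$ is aspherical.

We ask whether the same conclusion follows for closed $M$ when $\conj(p)$ is finite but large compared with the diameter. In general it does not. For every $\epsilon>0$, the sphere $S^3$ has a metric with $\sec\le\epsilon$ and $\diam\le1$; see \cite{Gromov,BuserGromoll}. Gromov conjectured that such examples disappear under a lower sectional curvature bound, and Fukaya and Yamaguchi proved this.

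\begin{theorem}[\cite{FY91}]\label{FY}
Given $n$ and $D$, there is $\epsilon(n,D)>0$ such that the universal cover of any closed $n$-manifold with
\[
-1\le\sec\le\epsilon(n,D),\qquad \diam\le D
\]
is diffeomorphic to $\R^n$.
\end{theorem}

The proof uses the theory of collapse with bounded curvature, and so depends on both curvature bounds. The results under weaker hypotheses that we know of concern two special cases.

The first case is that of small diameter, where one expects an infranilmanifold as in \cite{Gromov}. Petersen, Wei and Ye \cite{PWY} obtain this, by smoothing, from a lower Ricci bound and a lower bound for the conjugate radius at every point. Kapovitch and Wang treat mixed curvature bounds.

\begin{theorem}[\cite{Kapovitch,Wang}]\label{small}
Given $N$, there is $\epsilon(N)>0$ such that every $\RCD(-\epsilon,N)$ space without boundary which is $\CBA(\epsilon)$ and has diameter at most $\epsilon$ is bi-Lipschitz diffeomorphic to an infranilmanifold.
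\end{theorem}

The second case is that of curvature bounded above by exactly $0$. There asphericity is automatic, and collapse under a packing condition is described in \cite{CS}.

\medskip

Our first result allows arbitrary diameter and assumes no sectional curvature bound. As in the Cartan--Hadamard theorem, conjugate points are excluded at one point only.

\begin{thmA}
Given $n\ge2$ and $D,R>0$, there is $L=L(n,D,R)$ with the following property. Let $M$ be a closed $n$-manifold with
\[
\Ric\ge-(n-1),\qquad \diam(M)\le D,\qquad \conj(p)\ge L\ \text{ for some }p\in M.
\]
Then:
\begin{enumerate}
\item $M$ is aspherical;
\item the injectivity radius of $\widetilde M$ at a lift of $p$ is at least $R$;
\item if $n\neq4$, then $\widetilde M$ is diffeomorphic to $\R^n$.
\end{enumerate}
\end{thmA}

In contrapositive form this is an upper bound for the conjugate radius, in which topology plays the role that positive curvature has in Myers' theorem.

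\begin{corollary}
In a closed non-aspherical $n$-manifold with $\Ric\ge-(n-1)$ and $\diam\le D$, every point has a conjugate point along some geodesic of length at most $L(n,D)$.
\end{corollary}

If one keeps the upper bound in Theorem~\ref{FY}, then no pointwise lower curvature bound is needed. For $x\in M$, let $v(x)$ be the volume of the unit ball of $T_xM$ in the metric $\exp_x^*g$.

\begin{thmB}
Given $n\ge2$ and $D,V>0$, there is $\epsilon(n,D,V)>0$ such that every closed $n$-manifold $M$ with
\[
\sec\le\epsilon(n,D,V),\qquad \diam(M)\le D,\qquad \sup_M v\le V
\]
is aspherical. If $n\ne4$, then $\widetilde M$ is diffeomorphic to $\R^n$.
\end{thmB}

By the comparison theorems of Rauch and Bishop, each of Theorems A and B contains Theorem~\ref{FY} for $n\ne4$, and its asphericity statement for $n=4$.

Kapovitch \cite{Kapovitch} asks how much of the convergence theory for two-sided curvature bounds extends to $\RCD+\CBA$ spaces. Our third result answers this for the asphericity in Theorem~\ref{FY}. Boundary is allowed, and the measure is arbitrary of full support.

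\begin{thmC}
Given $1<N<\infty$ and $D>0$, there is $\epsilon(N,D)>0$ such that every $\RCD(-(N-1),N)$ space of diameter at most $D$ which is $\CBA(\epsilon(N,D))$ is aspherical.
\end{thmC}

\begin{remark}
The metrics on $S^3$ mentioned above show that the Ricci bound in Theorem A and the bound on $v$ in Theorem B cannot be dropped. Large round spheres show the same for the diameter bound. Every nilmanifold has metrics satisfying our hypotheses, so the theorems cannot be proved by deforming to nonpositive curvature. Our constants are not effective, and we do not determine the diffeomorphism type of $\widetilde M$ when $n=4$.
\end{remark}

\medskip

Here is an outline of the proof. Take counterexamples $(M_i,p_i)$ with $\conj(p_i)\to\infty$. The geodesic loops at $p_i$ form a local group $\Gamma_i$, which acts on a large contractible ball $Y_i\subset T_{p_i}M_i$. The difficulty, visible in the example on $S^3$, is that $\Gamma_i$ may fail to embed in any group. Then $Y_i$ tells us nothing about $\widetilde M_i$.

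We call a sequence of local groups \emph{tame} if it embeds in a sequence of groups that are uniformly finitely presented and uniformly acyclic at large scales. The main step, Theorem~\ref{extension}, shows that tameness is preserved by extensions. The obstruction to globalizing an extension is a $2$-cocycle defined at bounded scale, and acyclicity of the quotient kills it.

Now $\Gamma_i$ converges to a Lie group $G$. The part of $\Gamma_i$ converging to the identity component $G^0$ is tame. Indeed, the theorem of Breuillard, Green and Tao \cite{BGT} lets us build it by extensions from finite groups and arithmetic progressions. The quotient $G/G^0$ does not depend on $i$, and it is tame because the balls $Y_i$ are contractible. So $\Gamma_i$ is tame. The groups in which it embeds turn out to be $\pi_1(M_i)$, and their acyclicity passes to $\widetilde M_i$.

Local groups of loops are due to Gromov \cite{Gromov,BuserKarcher}, and the separation of $G^0$ from $G/G^0$ follows Fukaya and Yamaguchi \cite{FY91,FY92}. Lie models come from \cite{Hrushovski,BGT}. Zamora \cite{Zamora}, Zamora--Zhu \cite{ZZ} and Wang \cite{Wang} use \cite{BGT} to replace a neighborhood of the identity in a collapsing group by a lattice in a nilpotent Lie group. Theorem~\ref{connected} plays that role here. The proof of Theorem~\ref{extension} is a bounded-scale form of the classical obstruction theory for group extensions.

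\section{Preliminaries}

We fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. ``For almost all $i$'' means for all $i$ in some member of $\omega$. Balls $B_r$ are open.

\subsection{Pseudo-covers}\label{pseudo}

Let $X$ be a compact, locally contractible length space with $\diam(X)\le1$, and let $p\in X$.

\begin{defn}
An \emph{$L$-pseudo-cover} of $(X,p)$ is a pointed length space $(Y,o)$ with a locally isometric local homeomorphism $\pi:(Y,o)\to(X,p)$, such that $Y=B_L(o)$, the balls $\bar B_r(o)$ with $r<L$ are compact, and each $y\in Y$ is joined to $o$ by a unique shortest path $c_y$.
\end{defn}

If $X$ is a Riemannian manifold and $\conj(p)\ge L$, then by the Gauss lemma $(B_L(0),\exp_p^*g)$ is an $L$-pseudo-cover. We call it the \emph{tangent} pseudo-cover.

We recall the standard properties; see \cite[\S2]{BuserKarcher} and \cite[\S2]{Kapovitch}. All radii below are small compared with $L$. The path $c_y$ depends continuously on $y$, so $B_r(o)$ is contractible. Put $|\gamma|=d(o,\gamma)$ and
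\[
\Gamma(r)=\{\gamma\in\pi^{-1}(p):|\gamma|\le r\}.
\]
This is a finite set. For $\gamma\in\Gamma(r)$, let $\gamma y$ be the endpoint of the lift of $\pi c_y$ starting at $\gamma$. Uniqueness of lifts gives the following.
\begin{enumerate}
\item $\gamma$ maps $B_s(o)$ isometrically onto $B_s(\gamma)$ and commutes with $\pi$. These maps compose and invert, and so define a local group $\Gamma$ with identity $o$.
\item If $y,y'\in B_r(o)$ and $\pi y=\pi y'$, then $y'=\gamma y$ for a unique $\gamma\in\Gamma(2r)$.
\item Every point of $B_r(o)$ is within distance $1$ of $\Gamma(r+1)$. Hence $\gamma$ is a product of at most $|\gamma|+1$ elements of $\Gamma(3)$.
\item The map $\theta(\gamma)=[\pi c_\gamma]\in\pi_1(X,p)$ is multiplicative, and $\theta(\Gamma(3))$ generates $\pi_1(X,p)$. The lift $\iota:(Y,o)\to(\widetilde X,\tilde p)$ of $\pi$ satisfies $\iota(\gamma y)=\theta(\gamma)\iota(y)$ and $\iota(B_r(o))=B_r(\tilde p)$.
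\end{enumerate}

\begin{lemma}[Compare {\cite[2.2.7]{BuserKarcher}}]\label{monodromy}
Let $h$ be a map from $\Gamma(10)$ to a group such that $h(\gamma\delta)=h(\gamma)h(\delta)$ whenever $\gamma,\delta,\gamma\delta\in\Gamma(10)$. Then there is a homomorphism $\bar h$ on $\pi_1(X,p)$ with $\bar h\theta=h$ on $\Gamma(3)$.
\end{lemma}

\begin{proof}
Cover $X$ by open sets $U_a$ with sections $\sigma_a:U_a\to B_{3/2}(o)$ of $\pi$, where $\sigma_0(p)=o$. On overlaps $\sigma_a=\gamma_{ab}\sigma_b$, with $\gamma_{ab}\in\Gamma(3)$ a locally constant cocycle. The cocycle $h(\gamma_{ab})$ defines a principal covering of $X$. Let $\bar h$ be its monodromy.

For $\gamma\in\Gamma(3)$ we have locally $c_\gamma=\delta\sigma_a\pi c_\gamma$ with $\delta\in\Gamma(5)$. On passing from $U_a$ to $U_b$, the element $\delta$ changes to $\delta\gamma_{ab}$. It starts at $o$ and ends at $\gamma$. So the monodromy along $\pi c_\gamma$ is $h(\gamma)$.
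\end{proof}

\subsection{Coarse acyclicity}

For a metric space $Z$, let $C^r(Z)$ be the augmented integral chain complex generated by the tuples $(z_0,\dots,z_j)$ of diameter at most $r$.

\begin{defn}
A sequence of metric spaces $Z_i$ is \emph{coarsely acyclic} if for all $j$ and $r$ there is $r'\ge r$ such that $H_j(C^r(Z_i))\to H_j(C^{r'}(Z_i))$ vanishes for almost all $i$. A single space is regarded as a constant sequence.
\end{defn}

Maps at bounded distance induce chain homotopic maps after $r$ is increased. So the property is invariant under uniform coarse equivalences. The next two lemmas are instances of the method of acyclic carriers.

Let $W$ be a metric space, let $O\subset W$, and let $\nu:W\to O$ satisfy $d(w,\nu w)\le1$ and $\nu|_O=\mathrm{id}$. A singular chain is \emph{small} if its simplices have diameter at most $1$. Small chains compute the homology of open sets. Applying $\nu$ to vertices gives a chain map $\varphi$ from small chains to $C^3(O)$.

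\begin{lemma}\label{carrier}
Given $k$ and $r\ge3$, there is $\rho=\rho(k,r)$ such that the following holds. Suppose that all balls of radius at most $\rho$ centered in $O$ are contractible. Then there is a chain map $\psi$ from $C^r(O)$ to small chains, defined in degrees $\le k+1$, such that in degrees $\le k$
\[
\psi\varphi\simeq\mathrm{id},\qquad \varphi\psi\simeq\mathrm{id}\ \text{ in }C^\rho(O).
\]
The maps and homotopies move supports by at most $\rho$. For chains supported in a given set, the hypotheses are needed only in its $\rho$-neighborhood.
\end{lemma}

\begin{proof}
Let $\psi$ be the identity on vertices. Inductively choose $\psi(z_0,\dots,z_j)$ to be a filling of $\psi\partial(z_0,\dots,z_j)$ in $B_{(j+1)r}(z_0)$. The first homotopy is built by the same induction, using the ball $B_{(j+2)r}(\nu v_0)$ for a $j$-simplex with first vertex $v_0$. For the second, use the acyclic complex of all tuples in $O\cap B_{(j+1)r+1}(z_0)$.
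\end{proof}

The same induction, with larger radii, shows that a contractible homogeneous Riemannian manifold is coarsely acyclic. Hence so is every connected Lie group, since it is coarsely equivalent to its quotient by a maximal compact subgroup.

\begin{lemma}\label{VB}
Let $f:G_i\to Q_i$ be surjective homomorphisms. Give $G_i$ the word metric of a symmetric generating set, possibly infinite, and give $Q_i$ the word metric of its image. Suppose that the kernels, with the induced metrics, are coarsely acyclic.
\begin{enumerate}
\item Given $j$ and $r$, there is $r_1$ such that, for almost all $i$, every $j$-cycle of $C^r(Q_i)$ is homologous in $C^r(Q_i)$ to the image of a cycle of $C^{r_1}(G_i)$.
\item If the sequence $Q_i$ is coarsely acyclic, then so is the sequence $G_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be a tuple in $Q_i$ of diameter at most $r$, with vertex set $[\tau]$. The set $f^{-1}[\tau]$ contains a coset of the kernel and lies within distance $r$ of it. So these sets are coarsely acyclic, uniformly in $\tau$.

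By induction on the degree we obtain $r_1$ and a chain map $\lambda:C^r(Q_i)\to C^{r_1}(G_i)$ in degrees $\le j+1$, with $\lambda\tau$ supported in $f^{-1}[\tau]$. Since $f\lambda\tau$ is supported in $[\tau]$, we have $f\lambda\simeq\mathrm{id}$ in $C^r(Q_i)$. This proves (1).

For a tuple $\sigma$ in $G_i$ of diameter at most $r$, both $\sigma$ and $\lambda f\sigma$ are supported in $f^{-1}[f\sigma]$. The same induction gives $\lambda f\simeq\mathrm{id}$ in degrees $\le j$, as maps $C^r(G_i)\to C^{r_2}(G_i)$, for some $r_2\ge r_1$ independent of $i$. Now let $c$ be a $j$-cycle of $C^s(G_i)$. Choose $r\ge s$, depending only on $s$ and $j$, such that $fc=\partial b$ in $C^r(Q_i)$. Then $c$ is homologous to $\lambda fc=\partial\lambda b$ in $C^{r_2}(G_i)$. This proves (2).
\end{proof}

\subsection{Ultra groups and their models}

A set or map is \emph{internal} if it is an ultraproduct of sets or maps. We use two standard facts; see \cite[Appendix A]{BGT}. By \L o\'s's theorem, a first-order statement about internal objects holds if and only if it holds for almost all $i$. By saturation, an internal set covered by countably many internal sets is covered by finitely many of them.

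\begin{defn}
An \emph{ultra group} is a group $\bG$ with a symmetric generating set $S\ni1$ such that the sets $S^m$ are ultraproducts of finite sets, and the inclusions and multiplication maps between them are internal. A subset is \emph{bounded} if it lies in some $S^m$. A subset or a map is \emph{definable} if its restriction to each $S^m$ is internal.
\end{defn}

By saturation, these notions do not change when $S$ is replaced by another bounded internal symmetric generating set. The quotient by a definable normal subgroup is an ultra group. So is a definable subgroup $\bN$ generated by a bounded internal set $T=T^{-1}\ni1$; in that case each $S^m\cap\bN$ lies in a power of $T$.

\begin{defn}
A \emph{realization} of $\bG$ is a sequence of groups $G_i$ with finite symmetric generating sets $S_i$, together with a definable isomorphism from $\bG$ onto the subgroup of $\prod_\omega G_i$ generated by $\prod_\omega S_i$. It is \emph{tame} if
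\begin{enumerate}
\item there is $m$ such that almost all $G_i$ are presented by the generators $S_i$ and relations of length at most $m$;
\item the sequence $G_i$, with the word metrics, is coarsely acyclic.
\end{enumerate}
We call $\bG$ \emph{tame} if it has a tame realization.
\end{defn}

Tameness is also independent of the generating set. There are three basic examples.
\begin{enumerate}
\item[(a)] An ultraproduct of finite groups is tame; take $S_i=G_i$.
\item[(b)] A finitely presented, coarsely acyclic group is tame; take the constant sequence.
\item[(c)] For positive integers $M_i$ and $M=(M_i)$, let $\mathbf Z_M$ be the group of $n\in\prod_\omega\Z$ with $|n|/M$ bounded. It is realized by $(\Z,[-M_i,M_i])$. These groups are uniformly quasi-isometric to $\R$, so $\mathbf Z_M$ is tame.
\end{enumerate}

\begin{defn}[Compare \cite{Hrushovski,BGT}]
A \emph{Lie model} of $\bG$ is a surjective homomorphism $\mu:\bG\to G$ onto a second countable Lie group, with two properties. First, bounded sets have relatively compact images. Second, whenever $C\subset U\subset G$ with $C$ compact and $U$ open, there is a bounded internal set $A$ with $\mu^{-1}(C)\subset A\subset\mu^{-1}(U)$.
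\end{defn}

\begin{lemma}\label{model}
Let $\mu:\bG\to G$ be a Lie model.
\begin{enumerate}
\item Bounded internal sets have compact images. Preimages of open subgroups are definable.
\item If $\bN$ is a definable subgroup, then $\mu(\bN)$ is closed. If $\mu(\bN)$ is compactly generated, then $\bN$ is an ultra group with Lie model $\mu(\bN)$. If $\bN$ is normal, then $G/\mu(\bN)$ is a Lie model of $\bG/\bN$.
\item If $K\subset G$ is a compact normal subgroup, then $G/K$ is a Lie model of $\bG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be bounded and internal, and let $g\in\overline{\mu(B)}$. Applying the definition to shrinking neighborhoods of $g$, and then saturation, gives a preimage of $g$ in $B$. So $\mu(B)$ is compact. If $U$ is an open subgroup, take $C=\mu(B)\cap U$; then $B\cap\mu^{-1}(U)=B\cap A$. This proves (1).

If $C$ is compact and $A\supset\mu^{-1}(C)$ is bounded and internal, then $\mu(\bN)\cap C$ lies in the compact set $\mu(\bN\cap A)$. So $\mu(\bN)$ is closed. If $C\ni1$ generates $\mu(\bN)$, then $\bN\cap A$ generates $\bN$, because $\ker\mu\subset A$. The remaining assertions follow by intersecting or projecting the sets $A$, since a compact subset of a quotient of $G$ is the image of a compact set.
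\end{proof}

A \emph{$K$-approximate group} is a finite symmetric subset $A\ni1$ of a local group such that $A^{200}$ is defined and $A^2\subset XA$ for some symmetric $X\subset A^3$ with $|X|\le K$.

\begin{theorem}[{\cite[Theorem 2.10]{BGT}}]\label{BGT}
If $A$ is a $K$-approximate group, then $A^4$ contains a coset nilprogression $P$ of rank $r$ and step $s$, with $r,s\le C(K)$ and $|P|\ge|A|/C(K)$.
\end{theorem}

Here $P$ is symmetric and is a union of cosets of a finite group $H\subset P$, which it normalizes. Modulo $H$, it consists of all words in elements $u_1,\dots,u_r$ in which $u_j^{\pm1}$ occurs at most a prescribed number of times. All iterated commutators of degree $s+1$ in the $u_j^{\pm1}$ are trivial modulo $H$.

\section{Globalizing local groups}

\subsection{Extensions}

\begin{theorem}\label{extension}
Let $\bN$ be a definable normal subgroup of an ultra group $\bG$, generated by a bounded internal set. Suppose that $\bN$ and $\bQ=\bG/\bN$ have tame realizations $N_i$ and $Q_i$. Then $\bG$ has a tame realization $G_i$ with exact sequences
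\[
1\to N_i\to G_i\to Q_i\to1 .
\]
\end{theorem}

\begin{proof}
Choose generating sets $T\subset S$ of $\bN$ and $\bG$, and generate $\bQ$ by the image of $S$. Let $F_i$ be the free group on the set $S_i$. Write $v\mapsto\bar v$ for the map $F_i\to Q_i$, and let $R_i$ be its kernel. There is $m$ such that $R_i$ is normally generated by its elements of length at most $m$.

\smallskip
\emph{Step 1: the relations.}
Conjugation by $s\in S$ maps $T$ into a fixed power of $T$, and it respects all relations of $\bN$. The defining relations of $N_i$ have bounded length. So for almost all $i$, each $s\in S_i$ induces an endomorphism of $N_i$, whose inverse is the one induced by $s^{-1}$. Form
\[
E_i=N_i\rtimes F_i .
\]
The elements of bounded length in $\prod_\omega E_i$ form a group $\bE=\bN\rtimes\bF$, where $\bF$ is free on $S$. Evaluation of words gives a homomorphism $\ev:\bE\to\bG$, which is the identity on $\bN$. Its kernel projects isomorphically onto $\bR=\ker(\bF\to\bQ)$. Let
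\[
z:\bR\to\ker(\ev),\qquad z(w)=\ev(w)^{-1}w,
\]
be the inverse map. Then $z$ is definable, and
\begin{equation}\label{z}
z(ww')=z(w)z(w'),\qquad z(vwv^{-1})=vz(w)v^{-1},\qquad [z(w),T]=1
\end{equation}
for $w,w'\in\bR$ and $v\in\bF$. The last identity holds because $\ker(\ev)$ and $\bN$ are normal and intersect trivially.

Thus, for any fixed $\ell$ and almost all $i$, the element $z(w)\in E_i$ is defined for all $w\in R_i$ of length at most $\ell$, and \eqref{z} holds for such words. We call words of length at most $\ell$ \emph{short}. Only finitely many values of $\ell$ occur in each argument below.

Let $C_i$ be the centralizer of $N_i$ in $N_i\rtimes R_i$. It is normal in $E_i$ and contains each $z(w)$, so it maps onto $R_i$. The kernel $A_i$ is the center of $N_i$, and it is central in $C_i$. We write $A_i$ additively. We claim that for each $r\ge\max(m,2)$ and almost all $i$ there is a homomorphic section $\zeta:R_i\to C_i$ with
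\begin{equation}\label{zeta}
\zeta(uwu^{-1})=uz(w)u^{-1}\qquad\text{for all $u\in F_i$ and all $w\in R_i$ with $|w|\le r$.}
\end{equation}
Note that the length of $u$ is not restricted.

\smallskip
\emph{Step 2: the obstruction cocycle.}
Since $R_i$ is free, there is a homomorphic section $\sigma:R_i\to C_i$. For $u\in F_i$ and short $w\in R_i$, put
\[
c(u,w)=\sigma(uwu^{-1})^{-1}\,uz(w)u^{-1}\in A_i .
\]
If $\rho\in R_i$, then $\rho$ and $\sigma(\rho)$ differ by an element of $N_i$. So they act in the same way on $C_i$ by conjugation, and
\[
c(\rho u,w)=\sigma(\rho)c(u,w)\sigma(\rho)^{-1}=c(u,w).
\]
We may therefore write $c(x,w)$ with $x=\bar u\in Q_i$. By \eqref{z}, for short words,
\begin{equation}\label{c}
c(x,ww')=c(x,w)+c(x,w'),\qquad c(x,vwv^{-1})=c(x\bar v,w).
\end{equation}

For $q\in Q_i$ choose a shortest word $[q]\in F_i$ representing it. For $x_a\in Q_i$ write $e_{ab}=[x_a^{-1}x_b]$ and $w_{abc}=e_{ab}e_{bc}e_{ac}^{-1}\in R_i$, and define
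\[
\kappa(x_0,x_1,x_2)=c(x_0,w_{012}).
\]
In $F_i$ we have
\[
w_{012}\,w_{023}=(e_{01}w_{123}e_{01}^{-1})\,w_{013}.
\]
By \eqref{c}, for any fixed $r''$ and almost all $i$, the function $\kappa$ is a $2$-cocycle on $C^{r''}(Q_i)$ with constant coefficients $A_i$.

Choose $r\le r'\le r''$ such that, for almost all $i$, the inclusion $C^r(Q_i)\subset C^{r'}(Q_i)$ is zero on $H_1$ and the inclusion $C^{r'}(Q_i)\subset C^{r''}(Q_i)$ is zero on $H_2$. Apply the universal coefficient theorem. On $C^{r'}(Q_i)$ the class of $\kappa$ lies in $\mathrm{Ext}(H_1,A_i)$, and hence on $C^r(Q_i)$ it vanishes. So there is a cochain $b$ with
\[
\kappa(x_0,x_1,x_2)=b(x_0,x_1)+b(x_1,x_2)-b(x_0,x_2)\quad\text{on }C^r(Q_i).
\]
In particular $b(x,x)=\kappa(x,x,x)=0$.

\smallskip
\emph{Step 3: correcting the section.}
For $x\in Q_i$ and $v\in F_i$ with $|v|\le r$, put
\[
\Phi(x,v)=c(x,v[\bar v]^{-1})+b(x,x\bar v).
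\]
Applying \eqref{c} to the identity
\[
vv'[\bar v\bar v']^{-1}
=\big(v[\bar v]^{-1}\big)\cdot[\bar v]\big(v'[\bar v']^{-1}\big)[\bar v]^{-1}\cdot\big([\bar v][\bar v'][\bar v\bar v']^{-1}\big),
\]
we obtain, for $|v|+|v'|\le r$,
\begin{equation}\label{Phi}
\Phi(x,vv')=\Phi(x,v)+\Phi(x\bar v,v').
\end{equation}
Since $F_i$ is free, the values of $\Phi$ on letters extend uniquely to a function on $Q_i\times F_i$ satisfying \eqref{Phi} for all $v,v'$. This extension agrees with $\Phi$ on words of length at most $r$.

Now $\Phi(1,\cdot)$ is a homomorphism on $R_i$. For $u\in F_i$ and $w\in R_i$ with $|w|\le r$,
\[
\Phi(1,uwu^{-1})=\Phi(\bar u,w)=c(\bar u,w).
\]
Hence $\zeta(\rho)=\sigma(\rho)\Phi(1,\rho)$ satisfies \eqref{zeta}. This proves the claim.

\smallskip
\emph{Step 4: the realization.}
Let $K_i$ be the normal closure in $E_i$ of the elements $z(w)$ with $|w|\le m$. These elements centralize $N_i$, so \eqref{zeta} gives $K_i=\zeta(R_i)$, for each $r$ and almost all $i$. Hence $K_i\cap N_i=1$, and $G_i=E_i/K_i$ is an extension of $Q_i$ by $N_i$.

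Since $r$ is arbitrary, \eqref{zeta} also gives
\[
\bE\cap\textstyle\prod_\omega K_i=z(\bR)=\ker(\ev).
\]
So $\bG=\bE/\ker(\ev)$ is the group of elements of bounded length in $\prod_\omega G_i$. As $T\subset S$, the set $S_i$ generates $G_i$. Thus $G_i$ is a realization of $\bG$.

The group $G_i$ is presented by the relations of $N_i$, the conjugation relations of $E_i$, and the words $z(w)$ with $|w|\le m$. All of these have bounded length. Finally, for each $r$ there is $r'$ with $S_i^r\cap N_i\subset T_i^{r'}$ for almost all $i$. So the $N_i$ are also coarsely acyclic in the metrics induced from $G_i$. By Lemma~\ref{VB}(2), the sequence $G_i$ is coarsely acyclic.
\end{proof}

\subsection{Groups with a connected model}

\begin{theorem}\label{connected}
An ultra group with a connected Lie model has a tame realization by virtually polycyclic groups.
\end{theorem}

\begin{proof}
We build the group by finitely many extensions from the examples (a), (c) and $\Z^b$. This suffices by Theorem~\ref{extension}, since virtually polycyclic groups are closed under extensions. In the first two cases below, the model $\mu:\bG\to G$ need not be connected. It is always compactly generated, by $\mu(S)$.

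\smallskip
\emph{Case 1: $\bG$ is abelian.}
Then $G\cong\R^a\times\Z^b\times K$ with $K$ compact. By Lemma~\ref{model} we may divide $G$ by $K$, and then pass to the subgroup $\mu^{-1}(\R^a)$, which has quotient $\Z^b$. So assume $G=\R^a$. We use induction on $a$. If $a=0$, then $\bG$ is bounded, and is therefore an ultraproduct of finite groups.

Let $a>0$. Choose a bounded internal set $A$ with
\[
\{|\mu|\le1\}\subset A\subset\{|\mu|<2\}.
\]
Consider the integers $M$ for which some $u$ satisfies $u,u^2,\dots,u^M\in A$ and $u^{M+1}\notin A$. An element with $|\mu(u)|=1/m$ gives such an $M$ in $[m,2m)$. The condition is internal, so by saturation it holds for some $u$ and some $M=(M_i)$ with $\lim_\omega M_i=\infty$. Then $\mu(u)=0$, and $v=\mu(u^M)$ satisfies $|v|\ge1$.

The map $n\mapsto u^n$ extends to a definable homomorphism $\eta:\mathbf Z_M\to\bG$. The homomorphism $\mu\eta$ is bounded on $[-M,M]$, and therefore
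\[
\mu\eta(n)=\big(\lim\nolimits_\omega n_i/M_i\big)\,v .
\]
So preimages under $\eta$ of bounded sets are bounded, and the image of $\eta$ is definable. Suppose that $\eta(n)=1$ with $n>0$. Then $n/M$ is infinitesimal, and $u^M=u^{n'}$ for some $0\le n'<n$. This gives $v=0$, a contradiction. Hence $\eta$ is injective. The quotient $\bG/\eta(\mathbf Z_M)$ has the model $\R^a/\R v$, which completes the induction.

\smallskip
\emph{Case 2: $\bG$ is nilpotent.}
The center of $\bG$ is the centralizer of $S$, so it is definable. Its image is a closed subgroup of a compactly generated nilpotent Lie group, and is therefore compactly generated \cite[\S5.A]{CH}. By Lemma~\ref{model}, the center and the quotient by it are ultra groups with Lie models. Now use Case 1 and induction on the nilpotency class.

\smallskip
\emph{Case 3: $G$ is connected.}
Enlarge $S$ so that it contains the preimage of a neighborhood of the identity. Since $\mu(S^2)$ is compact, $S^2$ is covered by finitely many translates of $S$. So for some $K$, almost all $S_i$ are $K$-approximate groups in the local groups given by a large fixed power of $S$. Let $H\subset P\subset S^4$ and $u_1,\dots,u_r$ be the ultraproducts of the objects in Theorem~\ref{BGT}, and put $\bG_1=\langle P\rangle$.

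Translates of $P$ in distinct cosets of $\bG_1$ are disjoint. Also $|S^{m+4}|\le K^{m+3}|S|\le K^{m+3}C(K)|P|$. Hence each $S^m$ meets only finitely many cosets $g_l\bG_1$. By saturation, $S^m$ is covered by the sets $g_lP^t$ for a single $t$. It follows that $\bG_1$ is definable.

The subgroup $\mu(\bG_1)$ is closed and has countable index. By the Baire theorem it is open, and so equals $G$. Since $\ker\mu\subset S$, we get $\bG=S\bG_1$. Thus $\bG_1$ has finite index.

Next, $\bG_1/H$ is nilpotent. Indeed, in any quotient of it by a definable normal subgroup, an element commuting with all $u_j$ is central. To see this, use induction, for each $i$, along the words that make up $P_i$; their initial segments also lie in $P_i$. So the iterated commutators of degree $s$ in the $u_j^{\pm1}$ are central. Dividing by the center and repeating, we reach the trivial group after at most $s$ steps.

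Let $\bG_2$ be the intersection of the finitely many conjugates of $\bG_1$. It is a definable normal subgroup of finite index, with model $G$. The groups $H\cap\bG_2$ and $\bG/\bG_2$ are of type (a), and $\bG_2/(H\cap\bG_2)$ falls under Case 2.
\end{proof}

\section{Asphericity from pseudo-covers}

All three main theorems follow from the next statement.

\begin{theorem}\label{main}
Let $(X_i,p_i)$ be compact, locally contractible length spaces of diameter at most $1$, with $L_i$-pseudo-covers $(Y_i,o_i)$, where $L_i\to\infty$. Suppose that $(Y_i,o_i)$ converges in the pointed Gromov--Hausdorff sense to a proper space $(Y,o)$, and that $\Isom(Y)$ is a Lie group. Fix $k$ and $R$. Then for almost all $i$:
\begin{enumerate}
\item $\iota_i$ maps $B_R(o_i)$ homeomorphically onto $B_R(\tilde p_i)\subset\widetilde X_i$;
\item $\pi_j(X_i)=0$ for $2\le j\le k$;
\item if the $X_i$ are closed Riemannian manifolds of a fixed dimension $n\ge5$ and the $Y_i$ are tangent pseudo-covers, then $\widetilde X_i$ is diffeomorphic to $\R^n$.
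\end{enumerate}
\end{theorem}

Let $\Gamma_i$ be the local group of $Y_i$, and put $S_i=\Gamma_i(3)$. By Section~\ref{pseudo},
\[
\bGam=\bigcup_{r>0}\ \textstyle\prod_\omega\Gamma_i(r)
\]
is an ultra group generated by $S=\prod_\omega S_i$. It acts by isometries on the ultralimit $Y$. Let $\mu:\bGam\to\Isom(Y)$ be this action, with image $G$.

For $g\in\Isom(Y)$, $\delta>0$ and finitely many points $y_l\in Y$, choose sequences representing $y_l$ and $gy_l$. The conditions $d(\gamma y_l,gy_l)<\delta$, imposed for each $i$, define a bounded internal set. It lies between the preimages of two neighborhoods of $g$, and these can be made arbitrarily small. By saturation $G$ is closed, and by taking finite unions of such sets we see that $\mu:\bGam\to G$ is a Lie model.

Put
\[
\bLam=\mu^{-1}(G^0),\qquad Q=\bGam/\bLam=G/G^0 .
\]
By Lemma~\ref{model}, $\bLam$ is definable, and it is an ultra group with model $G^0$. The quotient map $f:\bGam\to Q$ takes finitely many values on each bounded set. So for each $r$ it is given on $\prod_\omega\Gamma_i(r)$ by multiplicative maps $f_i:\Gamma_i(r)\to Q$.

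\begin{lemma}\label{Q}
The group $Q$ is finitely presented and coarsely acyclic.
\end{lemma}

\begin{proof}
Choose $m\ge33$ such that $S^m\cap\bLam$ generates $\bLam$. Let $Q'$ be presented by the finite set $f(S)$ and all relations of length at most $m$ that hold in $Q$. Each element of $f_i(\Gamma_i(10))$ is a word of length at most $11$ in $f(S)$. So $f_i$ lifts to a multiplicative map $\Gamma_i(10)\to Q'$.

By Lemma~\ref{monodromy} we obtain homomorphisms $\pi_1(X_i)\to Q'$. Composing with $\theta_i$ gives a homomorphism $\bGam\to Q'$ that sends $s\in S$ to the generator $f(s)$. It kills $S^m\cap\bLam$, and so it induces an inverse to the map $Q'\to Q$. Thus $Q$ is finitely presented.

The map $\mu:\bLam\to G^0$ is a coarse equivalence, so $\bLam$ is coarsely acyclic. By Lemma~\ref{VB}(1), it remains to show the following. For all $j$ and $r\ge1$ there is $r'$ such that $fc$ bounds in $C^{r'}(Q)$ for every $j$-cycle $c$ of $C^r(\bGam)$.

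Such a cycle is a finite sum. So it is represented by cycles $c_i\in C^{3r}(\Gamma_i)$, for the metric of $Y_i$, supported in balls about $o_i$ of a radius independent of $i$. Apply Lemma~\ref{carrier} to $O=\Gamma_i\subset Y_i$, with $\rho=\rho(j,3r)$. The singular cycle $\psi c_i$ bounds a small chain $b_i$ in a ball about $o_i$ of bounded radius, since that ball is contractible. Hence $c_i$ is homologous in $C^\rho(\Gamma_i)$ to $\partial\varphi b_i$, and all chains involved are supported in a ball of bounded radius. Applying $f_i$ for one suitable $i$ shows that $fc$ bounds in $C^{\rho+1}(Q)$.
\end{proof}

By Theorem~\ref{connected}, Lemma~\ref{Q} and Theorem~\ref{extension}, the group $\bGam$ has a tame realization $(G_i,S_i)$ with
\begin{equation}\label{ses}
1\to N_i\to G_i\to Q\to1,\qquad N_i\ \text{virtually polycyclic}.
\end{equation}

\begin{lemma}\label{pi1}
For almost all $i$, the map $\theta_i|_{S_i}$ extends to an isomorphism $G_i\to\pi_1(X_i,p_i)$. For each $r$ and almost all $i$, the map $\theta_i$ is injective on $\Gamma_i(r)$.
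\end{lemma}

\begin{proof}
The defining relations of $G_i$ have bounded length, so they hold in $\Gamma_i$. Hence $\theta_i|_{S_i}$ extends to a surjection $G_i\to\pi_1(X_i,p_i)$. The realization gives injective multiplicative maps $\Gamma_i(r)\to G_i$. Applied to them, Lemma~\ref{monodromy} gives a left inverse of this surjection. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Suppose that $y,y'\in B_R(o_i)$ and $\iota_i(y)=\iota_i(y')$. Then $y'=\gamma y$ with $\gamma\in\Gamma_i(2R)$, and $\theta_i(\gamma)$ fixes $\iota_i(y)$. So $\theta_i(\gamma)=1$, and $y=y'$ by Lemma~\ref{pi1}. Thus $\iota_i:B_R(o_i)\to B_R(\tilde p_i)$ is a bijective local homeomorphism.

(2) Let $O_i\subset\widetilde X_i$ be the orbit of $\tilde p_i$. It is $1$-dense. The set $S_i$ consists of the elements that move $\tilde p_i$ by at most $3$, so
\[
\tfrac13d(\tilde p_i,g\tilde p_i)\le|g|_{S_i}\le d(\tilde p_i,g\tilde p_i)+1 .
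\]
Hence the sequence $O_i$ is coarsely acyclic. Choose $r\ge3$ such that, for almost all $i$, every cycle of $C^3(O_i)$ of degree at most $k$ bounds in $C^r(O_i)$. By (1), for almost all $i$, the balls of radius at most $\rho(k,r)$ centered in $O_i$ are contractible. So Lemma~\ref{carrier} applies.

If $c$ is a small cycle in $\widetilde X_i$ of degree $1\le j\le k$, then $\varphi c=\partial b$ in $C^r(O_i)$, and $c$ is homologous to $\psi\varphi c=\partial\psi b$. Thus $H_j(\widetilde X_i)=0$ for $1\le j\le k$. The Hurewicz theorem gives (2).

(3) By (2) with $k=n$, almost all $X_i$ are aspherical. So the groups $G_i$ are torsion-free.

Suppose first that $N_i\ne1$ for almost all $i$. Then $N_i$ is infinite and has a characteristic polycyclic subgroup of finite index. The last nontrivial term of the derived series of that subgroup is a finitely generated abelian normal subgroup of $G_i$. By a theorem of Lee and Raymond \cite[Theorem 1]{LR}, a closed aspherical manifold of dimension at least $5$ whose fundamental group has such a subgroup is covered, topologically, by $\R^n$.

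Otherwise $G_i=Q$ for almost all $i$, by \eqref{ses}, and $S_i$ is a fixed finite set. Let $\mathcal P$ be the flag complex of the Cayley graph of $Q$. Two vertices are adjacent exactly when the corresponding points of $O_i$ are at distance at most $3$. In particular, $\mathcal P$ is simply connected.

Take an edge loop in $\mathcal P$ whose vertices have word length greater than $3r+5$. Join the corresponding points of $O_i$ by segments. For a suitable $R$, independent of $i$, this gives a loop in
\[
B_R(\tilde p_i)\setminus\bar B_{3r+1}(\tilde p_i).
\]
By (1), for almost all $i$ this set is homeomorphic to $S^{n-1}\times\R$, so the loop bounds a disc in it. Triangulate the disc finely and apply $\nu$ to its vertices. This contracts the original loop in $\mathcal P$ through vertices of word length greater than $r$. So $\mathcal P$ is simply connected at infinity. This property depends only on the group $Q$, and therefore holds for $\widetilde X_i$.

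In both cases $\widetilde X_i$ is contractible and simply connected at infinity. By Stallings' theorem \cite{Stallings}, it is diffeomorphic to $\R^n$.
\end{proof}

\section{Proof of Theorem A: lower Ricci curvature bounds}

It remains to show that the limits of the pseudo-covers have Lie isometry groups. For Theorems A and C we use the following facts. Here $\RCD^*$ is the reduced condition, which is implied by $\RCD$.

\begin{theorem}[\cite{GMS,GS,Sosa}]\label{Lie}
For $N<\infty$, every sequence of pointed $\RCD^*(K,N)$ spaces with normalized measures subconverges to a proper $\RCD^*(K,N)$ space. The isometry group of such a space is a Lie group.
\end{theorem}

\begin{proof}[Proof of Theorem A]
Suppose that the theorem fails for some $n,D,R$. After rescaling by $1/D$, we obtain counterexamples $(M_i,p_i)$ with
\[
\Ric\ge-(n-1)D^2,\qquad\diam(M_i)\le1,\qquad\conj(p_i)\ge L_i\to\infty .
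\]
Let $(Y_i,g_i)$ be the tangent $L_i$-pseudo-covers. They are not complete, so we first modify them far from $o_i$ by a time change, as in \cite{HS}. Below, $C$ denotes constants depending only on $n$ and $D$.

The function $t=d(o_i,\cdot)$ is smooth away from $o_i$. By Laplacian comparison, $\Delta t\le C$ where $t\ge1$. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,0]$, $\chi>0$ on $(-\infty,1)$ and $\chi(1)=0$. On $\{t<L_i-1\}$ put
\[
w=-\log\chi(t-L_i+2),\qquad \hat g_i=e^{2w}g_i,\qquad \hat{\mathfrak m}_i=e^{2w}\mathrm{vol}_{g_i}.
\]
The metric $\hat g_i$ is complete, because $\int_0^1ds/\chi(s)=\infty$. Since $\hat{\mathfrak m}_i=e^{-(n-2)w}\mathrm{vol}_{\hat g_i}$, the conformal change formulas give the Bakry--\'Emery tensor of $(\hat g_i,\hat{\mathfrak m}_i)$ in dimension $n+1$:
\[
\widehat{\Ric}_{n+1}=\Ric_{g_i}-(\Delta w)g_i-(n-1)(n-2)\,dw\otimes dw .
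\]
As $\chi'\le0$, we have
\[
|\nabla w|^2\le C\chi^{-2},\qquad
\Delta w=-\frac{\chi''}{\chi}+\frac{(\chi')^2}{\chi^2}-\frac{\chi'}{\chi}\Delta t\le C\chi^{-2}.
\]
Hence $\widehat{\Ric}_{n+1}\ge-C\hat g_i$, and the modified spaces are $\RCD(-C,n+1)$.

They agree with $Y_i$ on $B_{L_i-2}(o_i)$. By Theorem~\ref{Lie}, a subsequence of $(Y_i,o_i)$ converges to a proper space with a Lie isometry group. Apply Theorem~\ref{main} with $k=n$ and radius $R/D$.

For almost all $i$, the manifold $\widetilde M_i$ has no homology in degrees $1,\dots,n$, and so it is contractible. The map $\iota_i$ is the exponential map at $\tilde p_i$, so the injectivity radius there is at least $R$ in the original metric. For $n\ge5$, the manifold $\widetilde M_i$ is diffeomorphic to $\R^n$ by Theorem~\ref{main}(3). For $n\le3$ this holds for every closed aspherical manifold, by the classification of surfaces and by geometrization. So almost all $M_i$ satisfy the conclusions of Theorem A, a contradiction.
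\end{proof}

\section{Proofs of Theorems B and C: upper curvature bounds}

Let $X$ be a compact $\CBA(\epsilon)$ length space, and let $L=\epsilon^{-1/2}$. By the lifting globalization theorem \cite{AKP}, the space $(X,p)$ has an $L$-pseudo-cover in which the closed balls $\bar B_r(o)$, $r<L$, are convex and $\CAT(\epsilon)$. For a Riemannian manifold this is the tangent pseudo-cover; see also \cite[\S2]{Kapovitch}.

\subsection{Manifolds without a lower curvature bound}

\begin{lemma}\label{homology}
If $Y$ is a proper $\CAT(0)$ homology manifold, then $\Isom(Y)$ is a Lie group.
\end{lemma}

\begin{proof}
The space $Y$ is geodesically complete \cite[Lemma 3.1]{LN}. Fix $o\in Y$, and let $U_R$ be the set of isometries that move each point of $\bar B_{R+1}(o)$ by less than $1/100$. We claim that a subgroup $K\subset U_R$ fixes $\bar B_R(o)$ pointwise.

Suppose that $gy\ne y$ for some $g\in K$ and $y\in\bar B_R(o)$. Extend the segment from $gy$ to $y$ by length $1$, to a point $w$. The circumcenter $w'$ of $Kw$ is fixed by $K$, and $d(w,w')\le1/100$. By angle comparison $\angle_y(w,w')<\pi/2$, and so $\angle_y(gy,w')>\pi/2$. Hence $d(gy,w')>d(y,w')$. This contradicts $gw'=w'$ and proves the claim.

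Now let $K\subset U_1$ be a subgroup. Its closure $\bar K$ fixes $B_1(o)$ pointwise, and is therefore compact. For any $R>1$, the Peter--Weyl theorem gives a closed normal subgroup of $\bar K$ contained in $U_R$, with Lie quotient. By the claim, $\bar K$ acts on $B_R(o)$ through a compact Lie group.

If this action is nontrivial, then some element acts with prime order. But by the Newman--Smith theorem \cite[Chapter V]{Borel}, a homeomorphism of prime order of a connected, locally contractible homology manifold cannot fix a nonempty open set pointwise. So $K$ is trivial. Thus the locally compact group $\Isom(Y)$ has no small subgroups, and it is a Lie group by the Gleason--Yamabe theorem.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take counterexamples $M_i$ with $\sec\le\epsilon_i\to0$, and let $(Y_i,o_i)$ be tangent $\epsilon_i^{-1/2}$-pseudo-covers. Let $y\in Y_i$ be at bounded distance from $o_i$. For large $i$, the $\CAT(\epsilon_i)$ condition shows that $\exp_y$ is a diffeomorphism from the unit ball onto $B_1(y)$. Hence
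\[
\mathrm{vol}\,B_1(y)=v(\pi y)\le V .
\]
By G\"unther's inequality, $\mathrm{vol}\,B_\delta(y)\ge c(n)\delta^n$ for $\delta\le1$. So for each $\delta$, the $\delta$-separated subsets of the balls $B_{1/2}(y)$ have uniformly bounded cardinality.

Since the $Y_i$ are length spaces, a subsequence converges to a proper space $Y$. It is $\CAT(0)$, and it is a homology $n$-manifold by \cite[Lemma 3.3]{LN}. By Lemma~\ref{homology}, $\Isom(Y)$ is a Lie group. After rescaling by $1/D$, Theorem~\ref{main} gives a contradiction, exactly as at the end of the proof of Theorem A.
\end{proof}

\subsection{Mixed curvature}

\begin{proof}[Proof of Theorem C]
Take counterexamples $X_i$ that are $\CBA(\epsilon_i)$ with $\epsilon_i\to0$. Let $(Y_i,o_i)$ be the $L_i$-pseudo-covers described above, with the lifted measures. Put $Z_i=\bar B_{L_i/2}(o_i)$ and $K=-(N-1)$.

The space $Z_i$ is compact and $\CAT(\epsilon_i)$. Each of its points has a neighborhood isomorphic to a closed convex subset of $X_i$ of positive measure. So $Z_i$ is locally $\mathrm{CD}(K,N)$. By \cite{KK}, a $\mathrm{CD}^*(K,N)$ space with an upper curvature bound is non-branching and infinitesimally Hilbertian. Thus $Z_i$ is non-branching, and the local-to-global theorem of \cite{BS} shows that it is $\mathrm{CD}^*(K,N)$. By \cite{KK} again, it is $\RCD^*(K,N)$.

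By Theorem~\ref{Lie}, a subsequence of $(Y_i,o_i)$ converges to a proper space with a Lie isometry group. Rescale by $1/D$ and apply Theorem~\ref{main} with $k\ge N$. Almost all $\widetilde X_i$ are then $k$-connected. They are absolute neighborhood retracts of dimension at most $N$, so they have no homology in degrees above $N$. By the Hurewicz theorem, almost all $X_i$ are aspherical, a contradiction.
\end{proof}

\end{document}
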